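\documentclass[11pt,a4paper]{article}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\title{Configurations of Points and Lines:\\ Realization Spaces and Universality}
\author{Claude}
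\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that Mn\"ev's universality theorem holds for connected $(n_k)$ configurations for every $k\geq4$, whereas it fails for $k=3$. More generally, let $q,k\geq3$ and $q+k\geq8$. Every affine scheme of finite type over $\ZZ$ is the target of a smooth surjection, with rational fibers, from the realization scheme of a connected configuration with exactly $q$ lines through each point and $k$ points on each line. For $q\geq4$, this remains true when all unlisted collinearities are forbidden. In particular, line arrangements with only double and triple points, and five triple points on each line, satisfy Murphy's law. We also deduce that recognizing geometric $(n_4)$ configurations is $\exists\RR$-complete.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$[q,k]$-configuration} is a finite system of points and lines in which every point lies on $q$ lines, every line contains $k$ points, and two points share at most one line. When $q=k$ and there are $n$ points, it is called an \emph{$(n_k)$ configuration}. The basic questions of the subject ask which configurations can be drawn in the projective plane, over which fields, and in how many ways; see \cite{Gru}.

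For $(n_3)$ configurations, a method of Steinitz \cite{Ste} reduces these questions to a single equation. Gr\"unbaum conjectured that rational coordinates suffice whenever real ones do, and this was verified for $n=11,12$ in \cite{SW}. Steinitz's method does not apply when $k\geq4$, and small cases have been decided by solving large polynomial systems \cite{BP,Lu}. On the other hand, the universality theorem of Mn\"ev and Sturmfels \cite{Mne,Stu,Laf} shows that unrestricted systems of points and lines have arbitrarily complicated realization spaces. Its proof uses lines with many points and points on many lines, so it does not apply to configurations of a fixed type.

\medskip
\noindent{\bf Our contributions.}
We write $\R(C)$ for the realization scheme of a configuration $C$. It contains the open subscheme $\R^\circ(C)$ of realizations with no collinear triples other than those listed in $C$, which is the realization scheme of the associated matroid.

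\begin{question}\label{question}
For which types $[q,k]$ does every affine scheme of finite type over $\ZZ$ occur, up to a smooth surjection, as the realization scheme of a connected $[q,k]$-configuration? In particular, for which $k$ does this hold for $(n_k)$ configurations?
\end{question}

We answer the second question completely. We answer the first for all $q,k\geq3$, except for the dual pair of types $[4,3]$ and $[3,4]$.

\begin{theorem}[Theorem~\ref{main} and Proposition~\ref{three}]
Let $q,k\geq3$ with $q+k\geq8$, and let $X$ be an affine scheme of finite type over $\ZZ$. There exist a connected $[q,k]$-configuration $C$ and a smooth surjection
\[\R(C)\longrightarrow X\]
with geometrically irreducible rational fibers. If $q\geq4$, its restriction to $\R^\circ(C)$ is also surjective. The corresponding statement for $q=k=3$ is false.
\end{theorem}

The proof starts from a matroid of rank three and has three steps. We first replace each element of the matroid by a family of concurrent lines, whose common point does not belong to the configuration. We then force the concurrency using two perspective drawings of a triangulated polygon. Lifting this figure to a space of higher dimension allows us to determine all its collinear triples. Finally, we make the degrees and line sizes constant, adding only free parameters to the realization scheme.

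\begin{theorem}
The following statements hold.
\begin{itemize}
\item For each $k\geq4$, deciding whether an $(n_k)$ configuration is realizable over $\RR$ is $\exists\RR$-complete.\hfill{\rm(Corollary~\ref{complexity})}
\item For each $f\in\ZZ[t]$, some connected $(n_4)$ configuration is realizable over an infinite field if and only if $f$ has a root in that field.\hfill{\rm(Corollary~\ref{fields})}
\item Every singularity of finite type over $\ZZ$ occurs, up to smooth morphisms, in the realization scheme of a sparse paving matroid of rank three with five nontrivial lines through each point.\hfill{\rm(Corollary~\ref{sparse})}
\end{itemize}
\end{theorem}

\medskip\noindent{\bf Related work.}
Scheme-theoretic forms of the universality theorem appear in \cite{Laf,LV,Car}. Dobler, Kobourov, Mondal and N\"ollenburg \cite{DKMN} used Pappus' theorem to prove that realizability is $\exists\RR$-hard when either the line sizes or the degrees are at most three, with the other parameter unbounded.

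The closest work is that of Roy \cite{Roy}, who treats lines with three points. He proves $\exists\RR$-completeness for the type $[5,3]$, and universality over $\ZZ[1/2]$ for degrees at most five. For degrees exactly five, he obtains universality on an open part of the realization scheme, in characteristic zero. His construction also represents each element by an object outside the configuration, controls that object by perspective figures, and encodes collinear triples by Desargues' theorem. We use these ideas with different figures. The realizations in \cite{Roy} contain unlisted lines with unboundedly many points, so their matroids are not sparse paving, and $(n_k)$ configurations with $k\geq4$ lie outside that setting. For the type $[5,3]$, our theorem removes the unlisted collinearities, applies to the entire realization scheme, and holds over $\ZZ$. The case of three-point lines and degree four is left open in \cite{Roy}, and we do not settle it.

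\medskip\noindent{\bf Outline.}
Section~\ref{prelim} introduces realization schemes and our geometric tools. Sections~\ref{encode}, \ref{concur} and~\ref{complete} carry out the three steps above, and Section~\ref{univ} combines them. Section~\ref{appl} contains examples and applications.

\section{Preliminaries}\label{prelim}

Schemes are over $\ZZ$. Unless stated otherwise, $K$ is an algebraically closed field of any characteristic. A choice is \emph{general} if it lies in a suitable nonempty Zariski open subset of its irreducible parameter space. Over an arbitrary base scheme, points and lines of $\PP^2$ are locally represented by unimodular vectors. The words \emph{distinct} and \emph{noncollinear} then refer to all residue fields.

\subsection{Realization schemes of configurations and matroids}

\begin{definition}[Incidence structure]
An \emph{incidence structure} $C$ is a finite set of points with a family of subsets of size at least three, called \emph{lines}, such that two points lie on at most one line. The \emph{degree} of a point is the number of lines containing it. A triple of points is \emph{listed} if it is contained in a line. We call $C$ \emph{connected} if its bipartite incidence graph is connected.
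\end{definition}

\begin{definition}[Realization scheme]
The scheme $\R(C)$ parametrizes assignments of points and lines of $\PP^2$ to the points and lines of $C$, subject to the following conditions.
\begin{itemize}
\item[(R1)] The equation $\ell(p)=0$ holds whenever $p\in\ell$.
\item[(R2)] The assigned points are distinct, the assigned lines are distinct, and $\ell(p)$ is invertible whenever $p\notin\ell$.
\end{itemize}
A realization is \emph{faithful} if every unlisted triple is noncollinear. Faithful realizations form an open subscheme $\R^\circ(C)\subset\R(C)$.
\end{definition}

Thus a faithful realization over $K$ amounts to an injective placement of the points whose collinear triples are exactly the listed ones. We also call a placement of some of the points faithful if it has this property.

A simple matroid $M$ of rank three on $E$ is an incidence structure with at least three points, not all on one line. Each line is determined by two of its points. Hence $\R^\circ(M)$ is the usual realization scheme of $M$: the subscheme of $(\PP^2)^E$ on which the determinants of dependent triples vanish and those of bases are invertible.

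Exchanging points and lines turns a $[q,k]$-configuration, with $q,k\geq3$, into a $[k,q]$-configuration $C^*$, and $\R(C^*)\cong\R(C)$.

\subsection{Ruler constructions}

\begin{definition}[Free morphism]
A morphism is \emph{elementary} if it is a finite composition of open immersions and projections of projectivized vector bundles. It is \emph{free} if it is elementary and surjective.
\end{definition}

Choosing a new point in the plane, a point on a given line, or a line through a given point defines a projective bundle. Forming the join of two points or the intersection of two lines amounts to restricting to the open subscheme where they are distinct. A sequence of these operations is a \emph{ruler construction}. It defines an elementary morphism, and this remains true after imposing open conditions such as (R2).

\begin{lemma}\label{free}
Let $\pi:Y\to X$ be a free morphism of schemes of finite type over $\ZZ$. Then $\pi$ is smooth, with geometrically irreducible rational fibers. Moreover, $Y(F)\to X(F)$ is surjective for every infinite field $F$.
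\end{lemma}

\begin{proof}
Open immersions and projective bundles are smooth. The fiber over an $F$-point is nonempty and is obtained from $\Spec F$ by these operations. It is therefore geometrically irreducible and rational over $F$. If $F$ is infinite, it has an $F$-point.
\end{proof}

We use the universality theorem in the following form; see \cite[Th\'eor\`eme~I.14]{Laf} and also \cite{Car}.

\begin{theorem}[Mn\"ev, Sturmfels, Lafforgue]\label{mnev}
For every affine scheme $X$ of finite type over $\ZZ$, there exist a simple matroid $M$ of rank three and an open subscheme $U\subset X\times\mathbb{A}^N$ surjecting onto $X$, such that $\R^\circ(M)\cong\PGL_3\times U$.
\end{theorem}

The factor $\PGL_3$ records the positions of four points forming a projective frame. Since $\PGL_3$ and $\mathbb{A}^N$ are open in projective spaces, the morphism $\R^\circ(M)\to X$ is free.

\subsection{Desargues' theorem and general projections}

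The classical determinant form of Desargues' theorem \cite{DRS} gives both the theorem and its converse over any base scheme.

\begin{lemma}\label{desargues}
Let $a_1,a_2,a_3$ and $a'_1,a'_2,a'_3$ be noncollinear triples, and let $s_i,s'_i$ be the sides opposite to $a_i,a'_i$. Assume that $a_i,a'_i$ are distinct and $s_i,s'_i$ are distinct, for every $i$. Then the determinant of the three points $s_i\cap s'_i$ is a unit multiple of the determinant of the three lines $a_ia'_i$.
\end{lemma}

\begin{proof}
Put $s_i=a_{i+1}\times a_{i+2}$ and $s'_i=a'_{i+1}\times a'_{i+2}$, with indices modulo three. The assertion follows from the polynomial identity
\[
\det(s_1\times s'_1,s_2\times s'_2,s_3\times s'_3)
=\det(a_1,a_2,a_3)\det(a'_1,a'_2,a'_3)\det(a_1\times a'_1,a_2\times a'_2,a_3\times a'_3).
\]
A linear transformation $g$ multiplies both sides by $(\det g)^4$, so it suffices to check this when the $a_i$ are the standard basis. Let $(b_{ij})$ have columns $a'_1,a'_2,a'_3$ and cofactors $c_{ij}$. The identity becomes
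\[
c_{21}c_{32}c_{13}-c_{12}c_{23}c_{31}=\det(b_{ij})\,(b_{21}b_{32}b_{13}-b_{12}b_{23}b_{31}),
\]
which follows by expansion.
\end{proof}

\begin{lemma}\label{project}
Let $V\supset K^3$ be a finite-dimensional vector space and let $S\subset\PP(V)$ be finite. A general linear map $V\to K^3$ that restricts to the identity on $K^3$ maps $S$ injectively into $\PP^2$ and creates no new collinear triples.
\end{lemma}

\begin{proof}
Every three-dimensional subspace of $V$ has a common complement with $K^3$, and projection along that complement is injective on it. Hence injectivity on the span of at most three points of $S$ is a nonempty open condition. There are finitely many such conditions.
\end{proof}

\begin{remark}\label{generalpoint}
Let $S\subset\PP^2(K)$ be finite and let $\ell$ be a line. A general point of $\ell$ lies outside $S$, and it is collinear with two points of $S$ only if both lie on $\ell$.
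\end{remark}

\section{Encoding the triples of a matroid}\label{encode}

In this section, we express the conditions defining $\R^\circ(M)$ in terms of concurrent lines.

\begin{setup}
Fix a simple matroid $M$ of rank three on $E$. We carry out two variants of the construction in parallel. In \emph{variant I}, lines will have three points and degrees will be at most five. In \emph{variant II}, line sizes and degrees will both be at most four.
\end{setup}

\begin{definition}[Triple structure]
Let $\tau=\{e_1,e_2,e_3\}$ be a three-element subset of $E$, with a fixed ordering. The incidence structure $D_\tau$ has seven \emph{core points} $z,a_i,a'_i$ and six further points $t_i,t'_i$, with indices modulo three. Its lines are the following.
\begin{itemize}
\item The six \emph{sides} $s_i=\{a_{i+1},a_{i+2},t_i\}$ and $s'_i=\{a'_{i+1},a'_{i+2},t'_i\}$. Both $s_i$ and $s'_i$ receive the \emph{label} $e_i$.
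\item The lines $\{z,a_1,a'_1\}$ and $\{z,a_2,a'_2\}$.
\item The line $\{z,a_3,a'_3\}$ if $\tau$ is dependent, or the line $\{z,a_3,z^*\}$, with a new point $z^*$, if $\tau$ is a basis.
\end{itemize}
Each side carries a \emph{marked pair}. In variant I, these are $(a_{i+1},t_i)$ and $(a'_{i+1},t'_i)$. In variant II, we add a new fourth point to each side and mark its two points outside the core. In both variants, the marked pairs are pairwise disjoint.
\end{definition}

Let $C_1$ be the disjoint union of all the $D_\tau$. Let $Y$ parametrize realizations of $C_1$ together with points $o_e\in\PP^2$, for $e\in E$, such that $o_e$ lies on every side with label $e$. Two such sides determine $o_e$, so $Y$ is a closed subscheme of $\R(C_1)$. The $o_e$ are not points of the incidence structure.

\begin{proposition}\label{step1}
The points $o_e$ define an elementary morphism $Y\to\R^\circ(M)$. The fiber over every $K$-point contains a faithful realization of $C_1$ in which no point coincides with any $o_e$.
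\end{proposition}

\begin{proof}
On $Y$, the two triangles of $D_\tau$ satisfy the hypotheses of Lemma~\ref{desargues} by (R2). The distinct lines $a_1a'_1$ and $a_2a'_2$ meet in $z$, so
\begin{equation}\label{unit}
\det(o_{e_1},o_{e_2},o_{e_3})=(\text{unit})\cdot\det(z,a_3,a'_3).
\end{equation}
The right side vanishes if $\tau$ is dependent, by (R1), and is invertible if $\tau$ is a basis, by (R2). This defines the morphism.

Conversely, start with a point $(o_e)$ of $\R^\circ(M)$. For each $\tau$, choose the six sides through their respective points $o_e$. Intersect them to obtain $a_i,a'_i$, put $z=a_1a'_1\cap a_2a'_2$, draw $za_3$, and choose the remaining points on their lines. Then impose (R2). The only incidence not built into this ruler construction is $a'_3\in za_3$ for dependent $\tau$, and it follows from~\eqref{unit}. Every point of $Y$ arises uniquely in this way. Thus the morphism is elementary.

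Now fix a $K$-point $(o_e)$. Let $U_\tau\subset\PP^2$ be the complement of the lines joining two of $o_{e_1},o_{e_2},o_{e_3}$.

\medskip
{\bf Claim.} The core of $D_\tau$ has a faithful placement in $U_\tau$ with each side passing through its point $o_e$.

\medskip
Let $f_1,\ldots,f_5$ be linearly independent vectors. The dependent triples among the vectors $f_i-f_j$, for $i<j$, correspond to the triangles of the complete graph on five vertices. Project these vectors generally to the plane, and denote their images by $[ij]$. Put
\[z=[45],\qquad a_i=[i4],\qquad a'_i=[i5]\qquad(1\leq i\leq3).\]
Corresponding sides meet in the collinear points $[23],[13],[12]$, whose line contains no core point. If $\tau$ is dependent, a projective transformation carries these three points to $o_{e_1},o_{e_2},o_{e_3}$, and the claim follows.

If $\tau$ is a basis, move $a'_3$ to a general point and recompute the three points $s_i\cap s'_i$. All noncollinear triples among the ten points remain noncollinear. The triple $z,a_3,a'_3$ becomes noncollinear, and so do the three points $s_i\cap s'_i$, by Lemma~\ref{desargues}. A projective transformation again proves the claim.

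\medskip
There is a connected group $G_\tau$ of projective transformations that fixes $o_{e_1},o_{e_2},o_{e_3}$ and is transitive on $U_\tau$. It is the translation group of the affine plane $U_\tau$ if $\tau$ is dependent, and a diagonal torus otherwise.

We place the cores one at a time, applying a general $g\in G_\tau$ to the placement from the claim. Each new point then avoids the earlier points and all lines through two earlier points or two of the $o_e$. In particular, by induction, every earlier point $p$ lies in $U_\tau$. Therefore $g^{-1}p$ is general in the plane, and $p$ lies on no line through two new points. The union of the cores is thus faithfully placed. We place the remaining points generally on their lines, using Remark~\ref{generalpoint}.
\end{proof}

\section{Forcing concurrency with points of small degree}\label{concur}

We now enlarge $C_1$ so that sides with the same label are concurrent in every realization.

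\subsection{A triangulated polygon}

Fix $e\in E$, and number the sides with label $e$ from $1$ to $m$.

\begin{definition}[The graph $\Delta$]
The graph $\Delta$ has vertices $1,\ldots,10m$ and $m$ further vertices $\eps_1,\ldots,\eps_m$, called \emph{ears}. Two integers are adjacent if they differ by one or two. The ear $\eps_j$ is adjacent to $10j-6$ and $10j-4$, which we call \emph{branch vertices}. For a branch vertex $u$, we write $\eps(u)$ for the adjacent ear, and we put
\[r(10j-6)=10j-8,\qquad r(10j-4)=10j-2.\]
\end{definition}

The cycles of length three in $\Delta$ are $\{i,i+1,i+2\}$ and $\{\eps_j,10j-6,10j-4\}$. We call them \emph{faces}. Every edge lies in one or two faces. For a branch vertex $u$, each of the edges $u\eps(u)$ and $ur(u)$ lies in only one. Any two faces are joined by a sequence of faces in which consecutive members share an edge. Ears have degree two, branch vertices have degree five, and all other vertices have degree at most four.

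\begin{definition}[Concurrency structure]
Let $(x_{\eps_j},x'_{\eps_j})$ be the marked pair of the $j$th side with label $e$. Introduce new points $x_v,x'_v$ for every other vertex $v$ of $\Delta$, and a new point $b_{uv}$ for every edge $uv$. Add the lines
\[
\{x_u,x_v,b_{uv}\},\quad\{x'_u,x'_v,b_{uv}\}\quad\text{for each edge }uv,
\qquad
\{b_{uv},b_{vw},b_{uw}\}\quad\text{for each face }uvw.
\]
In variant II, we make one change at every branch vertex $u$. With $\eps=\eps(u)$ and $r=r(u)$, we identify $b_{u\eps}$ and $b_{ur}$ to a single point $b$, and replace the four lines of these two edges by
\[\{x_\eps,x_u,x_r,b\}\qquad\text{and}\qquad\{x'_\eps,x'_u,x'_r,b\}.\]
Doing this for every $e\in E$, with disjoint sets of new points, gives the structure $C_2$.
\end{definition}

Two points of $C_2$ share at most one line. Indeed, each new line contains at most one point of $C_1$, and two edges lie in at most one face. For variant II, note also that $\eps(u)$ and $r(u)$ are not adjacent, and that the two face lines through $b$ share no other point. The structure $C_2$ is connected, because any two elements of $E$ lie in a common triple.

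In variant I, a marked point has degree at most $3+2$. For every other vertex $v$, the points $x_v,x'_v$ have the same degree as $v$. Each $b_{uv}$ has degree at most four. In variant II, marked points and core points have degree at most three. For a branch vertex $u$, the points $x_u,x'_u$ and $b$ have degree four. Hence $C_2$ has the degrees and line sizes announced for each variant.

\subsection{The realization scheme}

\begin{proposition}\label{step2}
The restriction $\R(C_2)\to\R(C_1)$ factors through $Y$, and $\R(C_2)\to Y$ is elementary.
\end{proposition}

\begin{proof}
Consider a realization of $C_2$ over any scheme, fix $e$, and let $\lambda_v$ be the line joining $x_v$ and $x'_v$. For an edge $uv$, the lines $\lambda_u,\lambda_v$ are distinct, since $x'_u$ is off the listed line through $x_u,x_v$.

For a face $uvw$, the triangles $x_ux_vx_w$ and $x'_ux'_vx'_w$ satisfy the hypotheses of Lemma~\ref{desargues} by (R2). Their corresponding sides meet in the collinear points $b_{uv},b_{vw},b_{uw}$. Hence $\lambda_u,\lambda_v,\lambda_w$ are concurrent. The point $\lambda_u\cap\lambda_v$ is therefore the same for the three edges of a face, and consequently for all edges of $\Delta$. Call it $o_e$. Since the lines $\lambda_{\eps_j}$ are the sides with label $e$, we obtain a point of $Y$.

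Conversely, start with a point of $Y$. For each $e$ and each vertex $v$ that is not an ear, choose a line $\lambda_v$ through $o_e$. Choose $x_v,x'_v$ on $\lambda_v$, except at the branch vertices in variant II, where we put
\[x_u=\lambda_u\cap x_{\eps(u)}x_{r(u)},\qquad x'_u=\lambda_u\cap x'_{\eps(u)}x'_{r(u)}.\]
The lines associated with edges are now joins, and each $b_{uv}$ is the intersection of two of them. Define each face line as the join of two of its points, and impose (R2). By Lemma~\ref{desargues}, each face line contains its third point. By the preceding paragraph, every realization of $C_2$ arises uniquely from this ruler construction.
\end{proof}

\subsection{Faithful realizations}

\begin{proposition}\label{step2faithful}
Consider a $K$-point of $Y$ that is faithful on $C_1$ and in which no point of $C_1$ coincides with any $o_e$. Then it extends to a faithful realization of $C_2$.
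\end{proposition}

\begin{proof}
We add the concurrency structures one at a time, preserving both hypotheses. Fix $e$, and call the points already placed \emph{old}. We will place the new points in a larger projective space and then project.

Let $o\in K^3$ represent $o_e$. For each ear $\eps$, the points $x_\eps,x'_\eps,o_e$ are distinct and collinear. Thus there is a vector $y_\eps$, independent of $o$, such that $x_\eps=[y_\eps]$ and $x'_\eps=[y_\eps+o]$.

In variant I, call every vertex other than an ear \emph{plain}. In variant II, exclude the branch vertices as well. Let $N$ have a basis $(n_v)$ indexed by the plain vertices, and put $V=K^3\oplus N$. For a plain vertex $v$, put $y_v=n_v$, $c_v=1$ and $\rho(v)=v$. For a branch vertex $u$ in variant II, choose a general scalar $c_u$ and put
\[y_u=(1-c_u)y_{\eps(u)}+c_un_{r(u)},\qquad\rho(u)=r(u).\]
We call $\rho(v)$ the \emph{root} of $v$. Define points of $\PP(V)$ by
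\[x_v=[y_v],\qquad x'_v=[y_v+o],\qquad b_{uv}=[y_u-y_v].\]
These respect the identifications in variant II, and all listed triples are collinear.

No new point lies in $\PP(K^3)$, so each has an image in $\PP(N)$. For a plain vertex $r$, the new points with image $[n_r]$ form the \emph{class}
$\Pi_r=\{[n_r+\alpha]:\alpha\in A_r\}$. Here $A_r=\{0,o\}$, except for the following \emph{large} classes, in which $u$ is a branch vertex and $y=y_{\eps(u)}$:
\begin{equation}\label{classes}
\begin{aligned}
A_u&=\{0,\ o,\ -y\}&&\text{in variant I},\\
A_{r(u)}&=\{0,\ o,\ -y,\ \mu y,\ \mu y+(1+\mu)o\},\quad \mu=(1-c_u)/c_u,&&\text{in variant II}.
\end{aligned}
\end{equation}
The remaining new points are the $b_{uv}$ for which neither endpoint is an ear and $\rho(u)\neq\rho(v)$. We call them \emph{cross points}. Their images $[c_un_{\rho(u)}-c_vn_{\rho(v)}]$ are pairwise distinct, since the scalars are general. In particular, all points are distinct.

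We show that every collinear triple containing a new point is listed. Such a triple cannot contain two old points. If it contains one, then its two new points have the same image in $\PP(N)$. The following cases are therefore exhaustive.

\medskip
{\bf Case 1.} Two points belong to the same class $\Pi_r$. The third then belongs to $\Pi_r$ or is old. The line through $[n_r+\alpha]$ and $[n_r+\beta]$ meets $\PP(K^3)$ in $[\alpha-\beta]$.

If $|A_r|\leq3$, then $A_r$ is affinely independent, and these differences give only $[o]$, $[y]$ and $[y+o]$. The first is not an old point, and the other two give listed triples.

If $|A_r|=5$, then $A_r$ is the union of the two affinely collinear triples
\[\{-y,\ 0,\ \mu y\}\qquad\text{and}\qquad\{-y,\ o,\ \mu y+(1+\mu)o\},\]
which have directions $y$ and $y+o$. These give the two listed four-point lines, and $A_r$ contains no other collinear triple. The remaining pairs have directions $o$, $\mu y-o$ or $\mu y+(1+\mu)o$. The last two vary with $\mu$, so none of these is an old point for general $c_u$.

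\medskip
{\bf Case 2.} All three points are new and have distinct images in $\PP(N)$. These images are collinear. Since the $n_r$ are independent, the triple contains a cross point.

\medskip
{\bf Case 2.1.} There is exactly one cross point $b_{uv}$. The other two points belong to $\Pi_{\rho(u)}$ and $\Pi_{\rho(v)}$. Write them as $[y_u+\alpha]$ and $[y_v+\beta]$, with $\alpha,\beta\in K^3$. Collinearity means that $\alpha=\beta$. If this vector is $0$ or $o$, the triple is listed.

Otherwise, both classes are large. By the definition of $\Delta$, this forces $u,v$ to be the two branch vertices adjacent to one ear $\eps$. Put $y=y_\eps$. In variant I, we must have $\alpha=-y$. In variant II, \eqref{classes} gives
\[\alpha\in\{-y,\ -(1-c_u)y,\ c_uo-(1-c_u)y\},\]
and the same holds for $\beta$ with $c_v$ in place of $c_u$. For general $c_u,c_v$, the only common value is $-y$. In either variant, the triple is the line of the face $\eps uv$.

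\medskip
{\bf Case 2.2.} There are exactly two cross points. The span of their images contains some $n_r$, so their edges have the same pair of roots. This happens only in variant II, for the edges $rw$ and $uw$, where $u$ is a branch vertex, $r=r(u)$, and $w$ is the integer between $r$ and $u$. The line through $[n_r-n_w]$ and $[y_u-n_w]$ has exactly one point over each of $[n_r]$ and $[n_w]$, namely
\[[n_r-y_{\eps(u)}]\qquad\text{and}\qquad[n_w-y_{\eps(u)}].\]
The first is $b_{ur}$, which gives the line of the face $urw$. The second does not belong to $\Pi_w$, since $A_w=\{0,o\}$.

\medskip
{\bf Case 2.3.} There are three cross points. If two had the same pair of roots, then so would the third, but no pair of roots occurs three times. The three pairs are thus distinct, and linear dependence forces them to form a triangle. Write the edges as $v_1u_2$, $v_2u_3$, $v_3u_1$, where $\rho(u_i)=\rho(v_i)$. Their images are dependent precisely when
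\[c_{u_1}c_{u_2}c_{u_3}=c_{v_1}c_{v_2}c_{v_3}.\]
Each root is shared by at most two vertices, and different branch vertices in variant II have independent general scalars. Hence $u_i=v_i$ for all $i$. The edges form a face, so the triple is listed.

\medskip
Finally, apply Lemma~\ref{project} to all these points together with the points $o_f$, for $f\in E$. The projection fixes the old points and gives a faithful placement in which no point coincides with any $o_f$.
\end{proof}

\section{Completing to a regular configuration}\label{complete}

Fix $q,k\geq3$. The main result of this section is the following.

\begin{proposition}\label{step3}
Let $C$ be a connected incidence structure with degrees at most $q$, line sizes at most $k$, and a point of degree less than $q$. Then $C$ extends to a connected $[q,k]$-configuration $C'$ such that $\R(C')\to\R(C)$ is elementary and every faithful realization of $C$ over $K$ extends faithfully to $C'$. For fixed $q,k$, the size of $C'$ is linear in that of $C$.
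\end{proposition}

We first study a classical generalization of the Desargues configuration, which goes back to Cayley \cite{Cay}.

\subsection{The binomial configuration}

\begin{definition}[Binomial configuration]
Let $I=\{1,\ldots,q\}$ and let $J$ be a disjoint set of size $k-1$. The points of $B$ are the $q$-subsets of $I\cup J$, its lines are the $(q-1)$-subsets, and incidence is containment. This is a $[q,k]$-configuration. We call the point $\omega=I$ its \emph{apex} and the lines $\ell_i=I\setminus\{i\}$ its \emph{axes}. The \emph{level} of a subset is the size of its intersection with $J$.
\end{definition}

The points of level one are the points on the axes other than $\omega$. A line of level $j\geq1$ contains $j+1$ points of level $j$, and a point of level $j\geq2$ lies on $j$ lines of level $j-1$.

Let $Q$ be the scheme parametrizing a point of $\PP^2$ and $q$ lines through it. Regard these as the apex and the axes, and choose the points of level one on the axes. Then construct each further line and point, in order of level, as the join or intersection of two fixed predecessors. This ruler construction defines an elementary morphism $W\to Q$.

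\begin{lemma}\label{binomial}
All incidences of $B$ hold identically on $W$. Moreover, $B$ has a faithful realization over $K$.
\end{lemma}

\begin{proof}
Take general hyperplanes of $\PP^q$ indexed by $I\cup J$. Their $q$-fold and $(q-1)$-fold intersections give points and lines with the incidences of $B$.

Suppose that three distinct points $S_1,S_2,S_3$ are collinear. A hyperplane containing two of them contains the third, so the pairwise intersections of the sets $S_i$ are all equal to one set $T$. The three points are cut out by disjoint families of general hyperplanes on the subspace indexed by $T$. They are therefore general points of this subspace, which has dimension $q-|T|$. It follows that $|T|=q-1$, and the triple is listed. By Lemma~\ref{project}, a general linear map $\varphi:K^{q+1}\to K^3$ gives a faithful realization of $B$.

We may choose a basis $f_0,\ldots,f_q$, with coordinates $t_0,\ldots,t_q$, in which the hyperplanes are
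\[t_i=0\quad(i\in I),\qquad t_0=\sum_{i\in I}c_{\alpha i}t_i\quad(\alpha\in J),\]
with general coefficients. The apex is then $[\varphi(f_0)]$, and the points of level one are $[\varphi(f_i)+c_{\alpha i}\varphi(f_0)]$. As $\varphi$ and the coefficients vary, these realizations are dense in $W_K$. Taking $K=\mathbb{C}$, we see that the incidence equations vanish at the generic point of $W$. Since $W$ is obtained from $\Spec\ZZ$ by projective bundles and open immersions, it is integral. Hence the equations vanish identically.
\end{proof}

In particular, $\R^\circ(B)$ is open in $W$. Its image in $Q_K$ is therefore a nonempty open set $Q^\circ$. Call a tuple $(p_1,\ldots,p_q)$ of points of $\PP^2(K)$ \emph{admissible} if $(\omega;\omega p_1,\ldots,\omega p_q)\in Q^\circ$ for some point $\omega$, and hence for general $\omega$. Admissible tuples form a nonempty open subset of $(\PP^2_K)^q$.

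\subsection{Raising the degrees}

\begin{definition}[Cap]
Let $p_1,\ldots,p_q$ be distinct points of an incidence structure $C$. To \emph{attach a cap} at these points, add a disjoint copy of $B$, delete its apex, and put $p_i$ on the axis $\ell_i$ for each $i$.
\end{definition}

This raises the degree of each $p_i$ by one. All new points have degree $q$, and all new lines have $k$ points. Every new point or line is connected to an axis by descending through the levels, so the operation preserves connectedness.

\begin{lemma}\label{cap}
Let $C^+$ be obtained from $C$ by attaching a cap at $p_1,\ldots,p_q$. Then $\R(C^+)\to\R(C)$ is elementary. Every faithful realization of $C$ over $K$ in which $(p_1,\ldots,p_q)$ is admissible extends faithfully to $C^+$.
\end{lemma}

\begin{proof}
Consider a realization of $C^+$ over any scheme. Fix distinct $\alpha,\beta\in J$, and let $a_i,a'_i$ be the points of $\ell_i$ indexed by $(I\setminus\{i\})\cup\{\alpha\}$ and $(I\setminus\{i\})\cup\{\beta\}$. The listed lines $a_ia_j$ and $a'_ia'_j$ meet in the point $(I\setminus\{i,j\})\cup\{\alpha,\beta\}$. For distinct $h,i,j\in I$, the three points of this form lie on the line $(I\setminus\{h,i,j\})\cup\{\alpha,\beta\}$. By (R2) and Lemma~\ref{desargues}, the axes $\ell_h,\ell_i,\ell_j$ are concurrent. Thus all axes pass through $\omega=\ell_1\cap\ell_2$. This point is distinct from each $p_i$, since $p_i$ is off the other axes.

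Every realization of $C^+$ is therefore obtained uniquely by choosing $\omega$, drawing the axes $\omega p_i$, and performing the construction that defines $W$. Conversely, all required incidences hold in this construction, by Lemma~\ref{binomial}. Only the open conditions (R2) remain, which proves the first assertion.

For the second, choose $\omega$ general. It lies on no line through two points of $C$, and there is a faithful realization of $B$ with apex $\omega$ and axes $\omega p_i$. The projective transformations that preserve every line through $\omega$ form a connected group, which is transitive on the lines not through $\omega$. Apply a general element of this group to $B$.

A line through two points of $C$ misses $\omega$, so it now contains no new point. Likewise, a line through two new points that misses $\omega$ contains no point of $C$. A line through two new points and $\omega$ is an axis $\ell_i$, because the realization of $B$ is faithful, and the only point of $C$ on it is $p_i$. Hence the realization of $C^+$ is faithful.
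\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{step3}}]
A \emph{pendant line} at a point $p$ is a new line consisting of $p$ and $k-1$ new points. First add new points of degree one to the lines of $C$, until every line has $k$ points. Then attach at most $q-1$ pendant lines, at points of degree less than $q$, so that the number of lines is divisible by $q$. This is possible because each pendant line creates further points of degree one.

If there are now $P$ points and $L$ lines, then
\[d=\sum_p(q-\deg p)=qP-kL\]
is divisible by $q$. Attach $d$ further pendant lines so that each of these $P$ points has degree $q$. Divide these $d$ lines into groups of $q$, and number the new points on each line from $1$ to $k-1$. For each group and each $j$, attach $q-1$ caps at the $q$ points numbered $j$. The result is a connected $[q,k]$-configuration $C'$ of linear size.

Adding points to lines and attaching pendant lines are ruler constructions. Together with Lemma~\ref{cap}, this shows that $\R(C')\to\R(C)$ is elementary.

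Given a faithful realization of $C$, choose the added points and the pendant lines generally. The placement remains faithful by Remark~\ref{generalpoint}. The $q$ points of a cap are general points on $q$ independently chosen pendant lines, each of which is general in its pencil. They thus form a general tuple in $(\PP^2_K)^q$, and we may assume that all these tuples are admissible. Lemma~\ref{cap} now extends the realization faithfully over the caps, one at a time.
\end{proof}

\section{Universality and its sharpness}\label{univ}

\begin{theorem}\label{transfer}
Fix $q,k\geq3$ with $q+k\geq8$. From a simple matroid $M$ of rank three on $E$, one can construct in polynomial time a connected $[q,k]$-configuration $C$ with $O(|E|^3)$ points that admits a free morphism
\[\R(C)\longrightarrow\R^\circ(M).\]
If $q\geq4$, the restriction of this morphism to $\R^\circ(C)$ is also free.
\end{theorem}

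\begin{proof}
Suppose first that $q\geq4$. Construct $C_2$ using variant I if $q\geq5$, and variant II if $q=4$, in which case $k\geq4$. Its degrees are at most $q$, its line sizes are at most $k$, and the points $z$ have degree three. Let $C$ be the completion from Proposition~\ref{step3}. The construction is explicit, and $C_1$, $C_2$ and $C$ have $O(|E|^3)$ points.

By Propositions~\ref{step1}, \ref{step2} and~\ref{step3}, the composition
\[\R(C)\longrightarrow\R(C_2)\longrightarrow Y\longrightarrow\R^\circ(M)\]
is elementary. By Propositions~\ref{step1}, \ref{step2faithful} and~\ref{step3}, every geometric point of $\R^\circ(M)$ lifts to the open subscheme $\R^\circ(C)$. Both assertions follow.

If $q=3$, then $k\geq5$. We apply the result to the type $[k,3]$ and take the dual configuration.
\end{proof}

Composing with the morphism from Theorem~\ref{mnev} gives our main result.

\begin{theorem}\label{main}
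Let $q,k\geq3$ with $q+k\geq8$. For every affine scheme $X$ of finite type over $\ZZ$, there exist a connected $[q,k]$-configuration $C$ and a free morphism $\R(C)\to X$. If $q\geq4$, its restriction to $\R^\circ(C)$ is also free.
\end{theorem}

For $(n_k)$ configurations, the bound $k\geq4$ is sharp. This follows from Steinitz's construction order \cite{Ste}; see \cite[Theorem~4]{Roy} for finer information in characteristic zero. We include the short argument.

\begin{proposition}\label{three}
Let $C$ be a connected $(n_3)$ configuration. There is no smooth surjection from $\R(C)$ onto $\Spec\ZZ[x,y]/(x,y)^2$.
\end{proposition}

\begin{proof}
Delete an edge lying on a cycle of the incidence graph, and let $v$ be one of its endpoints. The remaining graph is connected. Order its vertices by decreasing distance from $v$. Every vertex other than $v$ has a later neighbor, and $v$ has degree two. Hence every vertex has at most two earlier neighbors, and this order is a ruler construction.

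It follows that $\R(C)$ is cut out of a smooth scheme by the single equation of the deleted incidence. At every point of $\R(C)_{\mathbb{C}}$, the dimension of the tangent space therefore exceeds the local dimension by at most one. On a scheme smooth over $\Spec\mathbb{C}[x,y]/(x,y)^2$, this difference is two at every closed point.
\end{proof}

\section{Examples and applications}\label{appl}

We begin with the complexity of deciding whether a combinatorial configuration is geometric.

\begin{corollary}\label{complexity}
Fix $q,k\geq3$ with $q+k\geq8$. Deciding whether a connected $[q,k]$-configuration has a real realization is $\exists\RR$-complete. If $q\geq4$, the same holds for faithful real realizations.
\end{corollary}

\begin{proof}
Both problems are given by systems of polynomial equations and inequalities of polynomial size, so they belong to $\exists\RR$. Real representability of matroids of rank three is $\exists\RR$-complete \cite{KMM}, and it is unaffected by passing to the simplification. By Lemma~\ref{free}, Theorem~\ref{transfer} reduces this problem to each of ours.
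\end{proof}

Some $(n_4)$ configurations are known to require irrational coordinates; see, for instance, \cite{Lu}. In fact, any algebraic number can be required, up to conjugation.

\begin{corollary}\label{fields}
Let $k\geq4$ and $f\in\ZZ[t]$. There is a connected $(n_k)$ configuration that is realizable over an infinite field $F$ if and only if $f$ has a root in $F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} and Lemma~\ref{free} to $X=\Spec\ZZ[t]/(f)$.
\end{proof}

\begin{example}
The polynomial $f=t^3-2$ gives a real $(n_4)$ configuration that cannot be constructed with ruler and compass. For a prime $p$, the constant polynomial $f=p$ gives an $(n_4)$ configuration that is realizable over an infinite field exactly when the characteristic is $p$.
\end{example}

\begin{example}
Take $X=\Spec\ZZ[t]/(t^m)$ with $m\geq2$. We obtain a connected $(n_4)$ configuration with rational realizations whose realization scheme is nowhere reduced.
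\end{example}

A simple matroid of rank three is \emph{sparse paving} if none of its lines has more than three points. By projective duality, its realizations are line arrangements with only double and triple points.

\begin{corollary}\label{sparse}
For every affine scheme $X$ of finite type over $\ZZ$, there is a sparse paving matroid of rank three, with exactly five three-point lines through each point, whose realization scheme admits a free morphism to $X$. Consequently, every singularity of finite type over $\ZZ$ occurs, up to smooth morphisms, in the realization scheme of a line arrangement with only double and triple points and five triple points on each line.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the type $[5,3]$ and restrict to $\R^\circ(C)$.
\end{proof}

\begin{remark}
Among the types with $q,k\geq3$, Question~\ref{question} remains open only for $[4,3]$ and its dual. Our construction does not reach this case: at each branch vertex it needs either points of degree five or lines with four points.
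\end{remark}

\end{document}
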